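\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.4em}{}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zb}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\dzs}{|dz|^2}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Ve}{\mathrm{V}}
\newcommand{\Go}{\mathrm{G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sk}{sk}
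\DeclareMathOperator{\fp}{f.p.}

\title{Veech's form as a Weil-Petersson form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Wang proved that the complex hyperbolic form on the moduli space of flat spheres with cone angles less than $2\pi$ is the Weil-Petersson form of the flat metrics. We remove the restrictions on the genus and on the angles. For all flat cone surfaces, the finite part of the Petersson pairing determines Veech's foliation, and its inverse is Veech's form on every leaf. We also identify this form with the derivative of Goldman's form at zero area, and we extend Wang's identity to log smooth Calabi-Yau pairs of any dimension.
\end{abstract}

\section{Introduction}

\subsection{}
A metric of constant curvature on a surface has a conformal structure and a holonomy. Each of them gives a $2$-form on Teichm\"uller space, and one expects the two forms to agree. For closed hyperbolic surfaces this is the theorem of Shimura and Goldman \cite[Proposition~2.5]{Go}.

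To discuss cone metrics, fix a closed oriented surface $S$ of genus $g$ and a set $P=\{p_1,\dots,p_n\}\subset S$, with $n\ge1$ and $2g-2+n>0$. Let $\cT=\cT_{g,n}$ be the Teichm\"uller space and $N=3g-3+n$ its dimension. Put
\[
\kappa=\kappa(\alpha)=2g-2+\sum_i\alpha_i,\qquad
\Lambda=\{\alpha\in(-\infty,1)^n:\kappa(\alpha)\ge0\}.
\]
For $\alpha\in\Lambda$, each point of $\cT$ carries a conformal metric of constant curvature with cone angles $2\pi(1-\alpha_i)$, unique up to scale \cite{Mc,Tr1,Tr2}. It is hyperbolic if $\kappa>0$ and flat if $\kappa=0$. For angles less than $2\pi$, the following two results are known.

\begin{theorem}[Mondello, {\cite[Theorem~1.2]{Mo}}]\label{thm:mondello}
If $\kappa>0$ and $0<\alpha_i<1$ for all $i$, the Weil-Petersson form of the hyperbolic cone metrics is a constant multiple of Goldman's form.
\end{theorem}

\begin{theorem}[Wang, \cite{Wa}]\label{thm:wang}
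If $g=0$, $\kappa=0$ and $0<\alpha_i<1$ for all $i$, the Weil-Petersson form of the flat cone metrics equals the complex hyperbolic form of Deligne-Mostow and Thurston \cite{DM,Th}.
\end{theorem}

\subsection{}
There are two obstacles to extending Theorem~\ref{thm:wang}. First, the Petersson integral diverges at a cone point of angle at least $2\pi$, and every flat surface with $g\ge1$ has such a point. Second, the generalization $\omega_{\Ve}$ of the complex hyperbolic form, due to Veech \cite{Ve}, is defined only on the level sets of the linear holonomy, which we call \emph{leaves}. It is also indefinite in general, so it cannot come from an $L^2$ norm.

Both obstacles are removed by taking the Hadamard finite part $h^*$ of the Petersson integral. When an angle is a multiple of $2\pi$, we restrict $h^*$ to the quadratic differentials that produce no logarithmic divergence. We call a tangent vector \emph{harmonic} if it is dual under $h^*$ to a quadratic differential. On harmonic vectors $h^*$ has an inverse, whose $2$-form we denote by $\omega_{\WP}$. The precise definition is in \S\,\ref{sub:wp}. It involves neither holonomy nor periods, and for $0<\alpha_i<1$ it is the usual one. Our main result is the following.

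\begin{theorem}\label{thm:main}
Let $g\ge0$ and let $\alpha\in(-\infty,1)^n$ satisfy $\sum_i\alpha_i=2-2g$. Let $X\in\cT$, let $\nabla$ be the Levi-Civita connection of its flat metric, and let $\cL$ be the leaf through $X$.
\begin{enumerate}
\item The radical of $h^*$ is $\{\nabla\xi:\xi\in H^0(X,K_X)\}$. A tangent vector at $X$ is harmonic if and only if it is tangent to $\cL$.
\item On $\cL$ we have $\omega_{\WP}=\omega_{\Ve}$.
\end{enumerate}
\end{theorem}

The hypotheses say only that a flat metric of finite area exists. Angles that are multiples of $2\pi$ are allowed, and so are translation surfaces, where the dimension of the leaf jumps. For $g=0$ there is a single leaf, so the equality holds on all of $\cT_{0,n}$ for all angles. The tangent spaces of the leaves are known from \cite{Ve}, see also \cite{ABW}; the point of (1) is that the Petersson pairing detects them.

\begin{corollary}\label{cor:poisson}
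Suppose in addition that no $\alpha_i$ is an integer.
\begin{enumerate}
\item The imaginary part of $h^*$ is a Poisson structure on $\cT$ of corank $2g$. Its symplectic leaves are the components of Veech's leaves.
\item Let $g=1$, $-1<\alpha_1<0$ and $\alpha_i>0$ for $i\ge2$. Then every vector tangent to a leaf is dual to a unique square-integrable quadratic differential, and its Veech norm is the ordinary $L^2$ norm of that differential.
\end{enumerate}
\end{corollary}

The leaves in (2) are the complex hyperbolic manifolds studied by Ghazouani and Pirio \cite{GhP}.

\subsection{}
In \cite{Wa} the complex hyperbolic form stands in for Goldman's form $\omega_{\Go}$, whose construction degenerates for the Euclidean group. The next theorem gives the exact relation between the two. It also shows that the finite part is not an arbitrary choice.

\begin{theorem}\label{thm:goldman}
Normalize $\omega_{\Go}$ as in \S\,\ref{sub:goldman}.
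\begin{enumerate}
\item For every $\alpha\in\Lambda$ with $\kappa>0$, all tangent vectors are harmonic and $\omega_{\Go}=\kappa\,\omega_{\WP}$.
\item The form $\omega_{\Go}$ is real analytic on $\cT\times\Lambda$, and $\prod_i\sin(\pi\alpha_i)\cdot h^*$ extends real analytically from non-integral $\alpha_i$ to $\cT\times\Lambda$. Thus $h^*$ is the analytic continuation of the convergent pairing for $0<\alpha_i<1$.
\item Let $\kappa(\alpha^0)=0$ and let $\cL$ be a leaf for $\alpha^0$. Along $\cL$, the kernel of $\omega_{\Go}^{\alpha^0}$ is $T\cL$. For every $\beta\in\bR^n$ with $\sum_i\beta_i=1$,
\[
\omega_{\Ve}=\lim_{\kappa\downarrow0}\,\omega_{\WP}^{\alpha^0+\kappa\beta}\big|_{\cL}
=\frac{d}{d\kappa}\Big|_{\kappa=0}\omega_{\Go}^{\alpha^0+\kappa\beta}\big|_{\cL}.
\]
\end{enumerate}
\end{theorem}

For large angles, Mondello \cite[Corollary~1.3]{Mo} proved the dual form of (1) on those covectors for which both sides converge. Tan, Wang and Zhang \cite{TWZ} recently studied $\omega_{\Go}$ for all hyperbolic angles, taking it as the definition of the Weil-Petersson form. They determine its signature and show that the volume of the moduli space $\mathcal M_{g,n}$ is $O(\kappa^{2g-3+n})$. They give sharp decay rates for $g\le1$, but do not assert optimality in higher genus. By the following corollary, the exponent $2g-3+n$ is optimal in every genus when $n\ge2$.

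\begin{corollary}\label{cor:volume}
In Theorem~\ref{thm:goldman}(3), suppose that no $\alpha^0_i$ is an integer. Then, along $\alpha^0+\kappa\beta$, the forms $\kappa^{-(2g-3+n)}\omega_{\Go}^N$ converge to a nowhere vanishing form as $\kappa\downarrow0$. In particular $\int_{\mathcal M_{g,n}}|\omega_{\Go}^N|\ge c\,\kappa^{2g-3+n}$ for some $c>0$ and all small $\kappa$.
\end{corollary}

\subsection{}
Wang modelled his proof on Tian's formula for the Weil-Petersson metric of Calabi-Yau manifolds \cite[Theorem~2]{Ti}. Our last result contains both Tian's formula and Theorem~\ref{thm:wang}.

\begin{theorem}\label{thm:cy}
Let $\pi:\cX\to B$ be a proper holomorphic submersion with connected fibres of dimension $m$, and let $\hat\omega$ be a K\"ahler form on $\cX$. Let $\cD=\sum\alpha_i\cD_i$, with $0<\alpha_i<1$, have relative simple normal crossing support, and assume $c_1(K_{X_s}+D_s)=0$ in $H^2(X_s,\bR)$. Let $\omega_s\in[\hat\omega|_{X_s}]$ be the Ricci-flat metric with cone angles $2\pi(1-\alpha_i)$ along $D_s$.

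Then, locally on $B$, there is a multivalued holomorphic relative $m$-form $\eta$ on $\cX\setminus\cD$ with $|\eta_s|^2$ proportional to $\omega_s^m$. For every $v\in T_sB$,
\begin{equation}\label{eq:cy}
\inf_\mu\frac{\int_{X_s}|\mu|^2_{\omega_s}\,\omega_s^m}{\int_{X_s}\omega_s^m}
=-\Big(\partial\db\log\int_{X_s}|\eta_s|^2\Big)(v,\bar v),
\end{equation}
where $\mu$ runs over the smooth Dolbeault representatives of the Kodaira-Spencer class of $v$ in $H^1(X_s,T_{X_s}(-\log D_s))$.
\end{theorem}

The closest earlier result known to us is due to Cao, Guenancia and P\u aun \cite[Theorem~A]{CGP}. They show, for rational $\alpha_i$, that the family is locally trivial when the right side of \eqref{eq:cy} vanishes identically. A logarithmic Weil-Petersson metric is also discussed in \cite{Jo}. For $m\ge2$ we do not treat angles greater than $2\pi$.

\subsection{Outline of the paper.}
Section~\ref{sec:moduli} defines the three $2$-forms. Section~\ref{sec:analysis} treats the dependence of cone metrics on parameters and proves an integral identity for lifts of tangent vectors. The use of such lifts follows Siu, Schumacher and Berndtsson (see \cite{Sc,Be}, and \cite{ST} for cone angles below $2\pi$). It replaces the Beltrami equation and the singular integrals of \cite{Wa}. Section~\ref{sec:proof} proves the results on surfaces, and Section~\ref{sec:cy} proves Theorem~\ref{thm:cy}.

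\section{Moduli spaces of cone metrics on a surface}\label{sec:moduli}

\subsection{}
As in \cite{Wa}, we write $\dzs=\frac{i}{2\pi}dz\wedge d\zb$. Coordinates used as subscripts denote partial derivatives. A tangent vector $v$ is of type $(1,0)$ and is identified with the real vector $v+\bar v$. A Hermitian form $h$ corresponds to the $(1,1)$-form with $\omega(v,\bar v')=i\,h(v,v')$. For $X\in\cT$ we put $X^\circ=X\setminus P$.

\subsection{Cone metrics.}
Let $\alpha\in\Lambda$. We represent the cone metric on $X$ by the unique area form $\nu=e^\gamma\dzs$ on $X^\circ$ with
\begin{equation}\label{eq:metric}
\gamma_{z\zb}=\kappa e^\gamma,\qquad
\gamma=-\alpha_i\log|z|^2+O(1)\ \text{ at }p_i=\{z=0\},\qquad \int_X\nu=1 .
\end{equation}
When working near $p_i$ we write $a=1-\alpha_i>0$ and $\lambda=\kappa/(2a^2)$. There is a \emph{normal coordinate} at $p_i$, unique up to rotation, in which
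\begin{equation}\label{eq:normal}
e^{-\gamma}=|z|^{2\alpha_i}(1-\lambda|z|^{2a})^2
=|z|^{2\alpha_i}-2\lambda|z|^2+\lambda^2|z|^{2+2a};
\end{equation}
see \cite{Tr1} for $\kappa=0$ and \cite{FSX} for $\kappa>0$.

\subsection{Veech's form.}
Let $\kappa=0$. Parallel transport on $X^\circ$ defines a character $\chi(X):\pi_1(S\setminus P)\to U(1)$. Its values on the loops around the $p_i$ are fixed by $\alpha$, so $\chi$ maps $\cT$ to a real torus of dimension $2g$. A \emph{leaf} is a nonempty fibre $\cL$ of $\chi$.

Each leaf is a complex submanifold. Locally on it, $\nu_s$ is proportional to $|\eta_s|^2$ for a multivalued relative $1$-form $\eta$ which is holomorphic in $(z,s)$. These facts go back to \cite{Ve}, and we check them for all $\alpha$ in \S\,\ref{sub:main}. The periods of $\eta_s$ are Veech's projective coordinates, and the area is a Hermitian form in them. \emph{Veech's form} is
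\begin{equation}\label{eq:veech}
\omega_{\Ve}=-i\,\partial\db\log\int_{X_s}|\eta_s|^2 ,
\end{equation}
and $h_{\Ve}$ denotes its Hermitian form. For $g=0$ and $0<\alpha_i<1$ it is the complex hyperbolic form.\footnote{The displayed formulas of \cite{Wa} give both this form and the Weil-Petersson form the opposite sign.}

If $\chi(X)=1$, then $\nu=|\xi|^2$ for a holomorphic $1$-form $\xi$ with divisor $-\sum\alpha_ip_i$, and conversely. We use the known fact that the locus of pointed curves with such a form is a complex submanifold of dimension $2g-2+n$ \cite[Theorem~1.1]{Po}.

\subsection{The Weil-Petersson form.}\label{sub:wp}
The cotangent space of $\cT$ at $X$ is the space $Q$ of holomorphic quadratic differentials on $X^\circ$ with at most simple poles on $P$. If a Beltrami differential $\mu$ represents $v$, then $\langle\varphi,v\rangle=\int_X\varphi\mu\,\dzs$. In a normal coordinate at $p_i$, write $\varphi=\sum_{k\ge0}\varphi_{i,k}z^{k-1}dz^2$. Put
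\[
Q_0=\{\varphi\in Q:\ \varphi_{i,-\alpha_i}=0\text{ whenever }\alpha_i\text{ is an integer}\}.
\]
Thus $Q_0=Q$ unless some angle is a multiple of $2\pi$.

Let $X_\epsilon$ be the complement of the discs $|z|<\epsilon$ in the normal coordinates. If a function of $\epsilon$ is a finite linear combination of negative powers of $\epsilon$, plus a constant, plus $o(1)$, its \emph{finite part} is that constant. For $\varphi,\psi\in Q_0$ define
\[
h^*(\varphi,\psi)=\fp\int_{X_\epsilon}\varphi\bar\psi\,e^{-\gamma}\dzs .
\]
Integrating \eqref{eq:normal} in polar coordinates shows that this exists and that, for small $R$,
\begin{multline}\label{eq:fp}
h^*(\varphi,\psi)=\int_{X_R}\varphi\bar\psi e^{-\gamma}\dzs\\
+\sum_{i,k}\varphi_{i,k}\overline{\psi_{i,k}}
\Big(\frac{R^{2(k+\alpha_i)}}{k+\alpha_i}-\frac{2\lambda R^{2(k+1)}}{k+1}
+\frac{\lambda^2R^{2(k+1+a)}}{k+1+a}\Big).
\end{multline}
The terms with $k+\alpha_i=0$ are absent by the definition of $Q_0$.

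A vector $v\in T_X\cT$ is \emph{harmonic}, and \emph{dual} to $\psi\in Q_0$, if
\[
\langle\varphi,v\rangle=h^*(\varphi,\psi)\qquad\text{for all }\varphi\in Q_0 .
\]
In other words, $v$ is represented by the harmonic Beltrami differential $\bar\psi e^{-\gamma}$ in the sense of finite parts. By linear algebra, the harmonic vectors form the annihilator of the radical of $h^*$. If $v,v'$ are dual to $\psi,\psi'$, we set
\[
h_{\WP}(v,v')=h^*(\psi',\psi)=\langle\psi',v\rangle=\overline{\langle\psi,v'\rangle}.
\]
The last two expressions show that this does not depend on the choice of $\psi$ and $\psi'$. The associated $2$-form is $\omega_{\WP}$. If $0<\alpha_i<1$ for all $i$, the integrals converge, all vectors are harmonic, and $h_{\WP}(v,v)=\int_X|\bar\psi e^{-\gamma}|^2\nu$, as in \cite{TZ,ST,Wa}.

\subsection{Goldman's form.}\label{sub:goldman}
In a local coordinate on $X^\circ$, put
\begin{equation}\label{eq:connection}
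E=e^{\gamma/2}dz,\qquad\theta=\tfrac12(\db\gamma-\partial\gamma),\qquad
A=\begin{pmatrix}-\theta/2&E\\ \kappa\bar E/2&\theta/2\end{pmatrix}.
\end{equation}
A change of coordinate acts on $A$ by a diagonal unitary gauge transformation. Since $dE=\theta\wedge E$ and $d\theta=\kappa E\wedge\bar E$, we get a flat $\mathrm{PSL}_2(\bC)$-connection. It is the Cartan connection of the metric, and its holonomy $\rho$ is that of the developing map.

The derivatives of $\rho$ along $\cT$ lie in the image of $H^1_c(X^\circ,\operatorname{Ad}\rho)$ in $H^1(X^\circ,\operatorname{Ad}\rho)$; we will see this directly in \S\,\ref{sub:goldman-proof}. \emph{Goldman's form} $\omega_{\Go}$ is the pull-back to $\cT$ of the pairing $\frac1\pi\int_X\tr(c\wedge c')$ on this image, where the representative $c$ is taken with compact support. This makes sense for all $\alpha\in\Lambda$.

\section{Some analytic preparations}\label{sec:analysis}

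\subsection{Dependence on parameters.}\label{sub:chart}
Fix $X\in\cT$ and small disjoint coordinate discs $U_i$ centred at the $p_i$. Choose smooth Beltrami differentials $\mu_1,\dots,\mu_N$ which vanish on the $U_i$ and represent a basis of $T_X\cT$. Let $X_s$ be the surface defined by $\sum s_j\mu_j$, for $s$ in a small ball $B\subset\bC^N$. This is a holomorphic chart of $\cT$. It identifies the universal curve over $B$ with $S\times B$, in such a way that each $\{x\}\times B$ is a complex submanifold and each $U_i\times B$ has the product complex structure.

\begin{proposition}\label{prop:analytic}
The following hold locally in $(s,\alpha)\in B\times\Lambda$, including at $\kappa=0$.
\begin{enumerate}
\item The form $\nu$ is a real analytic function of $(s,\alpha)$ with values in $C^k(K)$, for every $k$ and every compact $K\subset S\setminus P$. The function $\gamma+\alpha_i\log|z|^2$ is real analytic with values in $W^{2,q}(U_i)$, for some $q>1$.
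\item The normal coordinates can be chosen real analytic in $(z,s,\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a smooth area form $\nu_0$ equal to $\dzs$ on each $U_i$. Fix smooth positive functions $r_i$ on $S\setminus\{p_i\}$, equal to $|z|^2$ near $p_i$ and to $1$ outside $U_i$. Put $\nu_\alpha=\prod r_i^{-\alpha_i}\nu_0$ and write $\nu=e^u\nu_\alpha/\int e^u\nu_\alpha$. Then \eqref{eq:metric} says that $u$ is bounded and
\begin{equation}\label{eq:meanfield}
L_su+f_{s,\alpha}-\kappa\,\frac{e^u\,\nu_\alpha/\nu_0}{\int e^u\nu_\alpha}=0 .
\end{equation}
Here $(L_su)\nu_0=\frac i{2\pi}\partial\db u$ and $f_{s,\alpha}\nu_0=\frac i{2\pi}\partial\db\log\nu_\alpha$ on $X_s^\circ$. The function $f_{s,\alpha}$ vanishes near $P$ and has integral $\kappa$. It is smooth on $S$ and analytic in the parameters, and so are the coefficients of $L_s$.

Choose $q>1$ with $q\alpha_i<1$ for all $i$. Isolated singularities of bounded harmonic functions are removable, so $u\in W^{2,q}(S)\subset C^0\cap W^{1,2}$. The map $\alpha\mapsto\nu_\alpha/\nu_0\in L^q$ extends holomorphically to nearby complex $\alpha$. Hence the left side of \eqref{eq:meanfield} is an analytic function of $(s,\alpha,u)$, from the mean zero subspace of $W^{2,q}$ to that of $L^q$. Its derivative in $u$ is
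\[
\dot u\longmapsto L_s\dot u-\kappa\Big(\dot u-\int\dot u\,\nu\Big)\frac{\nu}{\nu_0},
\]
a compact perturbation of the isomorphism $L_s$. An element of its kernel satisfies
\[
\int|\dot u_z|^2\dzs+\kappa\int\Big(\dot u-\int\dot u\,\nu\Big)^2\nu=0,
\]
so it is zero. By the implicit function theorem and uniqueness, $u$ is analytic with values in $W^{2,q}$. Its holomorphic extension to nearby complex parameters still solves an elliptic equation. By interior estimates this extension is locally bounded in every $C^k(K)$, so it is holomorphic with values in $C^k(K)$.

(2) Let $z$ be the fixed coordinate on $U_i$. For given parameters let $\zeta$ be a normal coordinate, and put $w=\zeta^a/a$, $y_-=(w')^{-1/2}$ and $y_+=wy_-$. Then
\[
e^{-\gamma/2}=|y_-|^2-\tfrac\kappa2|y_+|^2,\qquad y_-y_+'-y_-'y_+=1,\qquad y_\pm''+\tfrac12Ty_\pm=0,
\]
where $T=\gamma_{zz}-\frac12\gamma_z^2$ is the Schwarzian derivative of $w$. These identities continue analytically to the universal cover of $U_i\setminus\{p_i\}$, and the first shows that $y_-$ has no zeros there.

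The function $z^2T$ is holomorphic on $U_i$, with value $(1-a^2)/2$ at $0$. By (1) and Cauchy's formula it is analytic in the parameters. So is the Frobenius solution $y=z^{(1+a)/2}(1+O(z))$, because its recursion has the nonzero denominators $k(k+a)$, $k\ge1$. We have $y=cy_+$ for a constant $c\ne0$, and therefore
\[
\tilde y:=e^{-\gamma/2}y'-y\,\partial_ze^{-\gamma/2}=c\,\overline{y_-}.
\]
It follows that $J=a z^{-a}y/\overline{\tilde y}$ is a holomorphic function on $U_i$, equal to $(c/\bar c)(\zeta/z)^a$ near $0$. By (1) it is analytic in the parameters on a circle, hence inside the circle. The normal coordinate $zJ^{1/a}$ has the required property.
\end{proof}

\subsection{Lifts of a tangent vector.}\label{sub:lifts}
We now treat two cases together.

In case (a), $\pi:\cX\to B$ is the universal curve, $\cD$ consists of the marked sections, $m=1$, and $\nu$ is given by \eqref{eq:metric}.

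In case (b), the family is that of Theorem~\ref{thm:cy}, and $\nu_s=\omega_s^m/\int\omega_s^m$. Then $\nu=e^F\prod|\sigma_i|^{-2\alpha_i}\hat\omega^m$ on the fibres, where $\sigma_i$ is the canonical section of $\mathcal O(\cD_i)$ with a smooth norm. On each fibre $F$ solves a Poisson equation with smooth data, so $F$ is smooth on $\cX$.

In both cases write $\nu=e^\gamma|dz^1|^2\cdots|dz^m|^2$ in holomorphic coordinates $(z,s)$. The form $\partial\db\gamma$, taken on the total space $\cX\setminus\cD$, does not depend on the coordinates. We write $\Theta(U,V)=\partial\db\gamma(U,\bar V)$.

\begin{lemma}\label{lm:descent}
Suppose that, over a complex submanifold $B'\subset B$, we have $\Theta(U,V)=0$ whenever $V$ is vertical. Then locally on $B'$ there is a multivalued holomorphic relative $m$-form $\eta$ with $|\eta_s|^2$ proportional to $\nu_s$. For any such $\eta$, and with $h_{\Ve}$ defined by \eqref{eq:veech}, we have $\Theta=\pi^*h_{\Ve}$ over $B'$.
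\end{lemma}

\begin{proof}
The form $\partial\db\gamma$ is closed and is annihilated by vertical vectors, and the fibres of $\cX\setminus\cD$ are connected. So it is the pull-back of a closed $(1,1)$-form, locally $\partial\db k$ for a real function $k(s)$. Then $\gamma-k$ is pluriharmonic, so $e^{\gamma-k}=|f|^2$ with $f$ holomorphic and unique up to a unit constant. Take $\eta=f\,dz^1\wedge\dots\wedge dz^m$. For any such form, $e^\gamma=|f|^2/\int|\eta_s|^2$, which gives the last claim.
\end{proof}

Let $v$ be a tangent vector of $B$. Restrict the family to a holomorphic disc with coordinate $s$ and $\partial_s=v$ at $s=0$, and put $X=X_0$. A \emph{lift} is a smooth vector field $W=\partial_s+W^j\partial_j$ on the total space. In case (a), it is \emph{admissible} if near each marked section there are holomorphic coordinates $(z,s)$ in which the section is $z=0$ and $W=\partial_s$. The chart of \S\,\ref{sub:chart} provides such lifts. In case (b), it is \emph{admissible} if it is a smooth section of $T_{\cX}(-\log\cD)$. On the fibres, define
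\[
\mu=\mu^j_{\bar k}\,d\zb^k\otimes\partial_j,\quad \mu^j_{\bar k}=\partial_{\bar k}W^j,\qquad
\delta=W\gamma+\partial_jW^j,\qquad
\tau=\Theta(W,\partial_k)\,d\zb^k .
\]
These do not depend on the coordinates, and $\mu|_X$ represents the Kodaira-Spencer class of $v$. For a vertical field $Y$ put $\dv Y=e^{-\gamma}\partial_j(e^\gamma Y^j)$. Differentiating $\delta$ gives
\begin{align}
\partial_{\bar k}\delta&=e^{-\gamma}\partial_j(e^\gamma\mu^j_{\bar k})+\Theta(W,\partial_k),\label{eq:d1}\\
\bar W\delta&=\Theta(W,W)-\tr(\mu\bar\mu)+\dv Z,\label{eq:d2}
\end{align}
where $Z=(\bar WW^j)\partial_j$ and $\tr(\mu\bar\mu)=\mu^j_{\bar k}\overline{\mu^k_{\bar j}}$. For \eqref{eq:d2} one uses $\bar W(\partial_jW^j)=\partial_jZ^j-\tr(\mu\bar\mu)$.

\subsection{Behaviour at a cone point.}\label{sub:tame}
In case (a), write $\tau=t\,d\zb$. Since $t=\gamma_{s\zb}+\kappa e^\gamma W^1$, equations \eqref{eq:metric} and \eqref{eq:d1} give
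\begin{equation}\label{eq:curve}
t_z=\kappa e^\gamma\delta,\qquad (e^\gamma\mu)_z=e^\gamma(\delta_{\zb}-t).
\end{equation}
Let $W$ be admissible. Near $p_i$ we have $\mu=0$, $\delta=\gamma_s$ and $t=\delta_{\zb}$. Take normal coordinates $\zeta_s$ as in Proposition~\ref{prop:analytic}. After a change of $z$ independent of $s$, we may assume $\zeta_0=z$. By \eqref{eq:normal},
\begin{equation}\label{eq:local}
\gamma=-\alpha_i\log|z|^2+H_1-2\log\big(1-\lambda|z|^{2a}e^{H_2}\big),
\end{equation}
where $H_1=\log|\zeta_s'|^2-\alpha_i\log|\zeta_s/z|^2$ and $H_2=a\log|\zeta_s/z|^2$ are smooth in $(z,s)$ and harmonic in $z$.

Call a smooth form $b\,d\zb$ on $X^\circ$ \emph{tame} if, in the normal coordinate at each $p_i$, there is a function $f$ holomorphic at $0$ with
\begin{equation}\label{eq:tame}
b=\bar f+O(|z|^{2a-1}),\qquad b_{\zb}=\overline{f'}+O(|z|^{2a-2}).
\end{equation}
Differentiating \eqref{eq:local} shows that $\gamma_s$ and $\gamma_{s\bar s}$ are bounded near $p_i$, and that $\tau$ is tame. In particular $\|\tau\|^2=\int_X|t|^2\dzs$ is finite. If $\kappa=0$, then $\tau=\gamma_{s\zb}d\zb$ depends only on $v$, and $\bar\tau$ is a holomorphic $1$-form on the closed surface $X$, by \eqref{eq:curve} and \eqref{eq:local}.

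\subsection{An integral identity.}
The next lemma comes from differentiating the relation $\int\nu=1$ twice.

\begin{lemma}\label{lm:identity}
In both cases, an admissible lift satisfies
\[
\int_X\delta\,\nu=0,\qquad
\int_X\Theta(W,W)\,\nu=\int_X\big(\tr(\mu\bar\mu)-|\delta|^2\big)\nu .
\]
\end{lemma}

\begin{proof}
For a function $u$ we have $(Wu+u\delta)e^\gamma=\partial_s(ue^\gamma)+\partial_j(W^jue^\gamma)$. Using a partition of unity, we obtain
\begin{equation}\label{eq:fibre}
\partial_s\int_{X_s}u\,\nu=\int_{X_s}(Wu+u\delta)\,\nu\qquad\text{for }u=1\text{ and }u=\bar\delta .
\end{equation}
Let us check that $\cD$ contributes nothing. In case (a), $W^1=0$ near $\cD$, and $u$, $u_s$ and $\gamma_s$ are bounded there. In case (b), $\delta$ is smooth on the total space. If $z^j=0$ is a component of $\cD$ with coefficient $\alpha_j$, then $W^j/z^j$ is smooth, so the boundary term on $|z^j|=\epsilon$ is $O(\epsilon^{2-2\alpha_j})$. The field $Z$ vanishes near $\cD$ in case (a) and is a smooth logarithmic field in case (b), so $\int\dv Z\,\nu=0$ for the same reasons.

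Taking $u=1$ in \eqref{eq:fibre} gives $\int\delta\,\nu=0$ on every fibre. Taking $u=\bar\delta$ and conjugating then gives $\int(\bar W\delta+|\delta|^2)\nu=0$. Now substitute \eqref{eq:d2}.
\end{proof}

\section{A proof of the main theorem}\label{sec:proof}

\subsection{}
In this section we are in case (a). We fix $v\in T_X\cT$ and an admissible lift $W$, so that $\mu$ has compact support in $X^\circ$. We will make $\mu$ harmonic by subtracting $\db$ of a vector field. That field may be unbounded at the cone points, but the following lemma shows that it does not affect finite parts.

\begin{lemma}\label{lm:stokes}
Let $b\,d\zb$ be tame and put $Y=e^{-\gamma}b$. Then $\fp\int_{X_\epsilon}\varphi\,Y_{\zb}\,\dzs=0$ for all $\varphi\in Q_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal} and \eqref{eq:tame}, $Y=|z|^{2\alpha_i}\bar f+O(|z|)$ near $p_i$. Write $f=\sum_{k\ge0}f_{i,k}z^k$. By Stokes' theorem,
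\[
\int_{X_\epsilon}\varphi Y_{\zb}\,\dzs=-\sum_i\frac1{2\pi i}\oint_{|z|=\epsilon}\varphi Y\,dz
=-\sum_{i,k}\varphi_{i,k}\overline{f_{i,k}}\,\epsilon^{2(k+\alpha_i)}+O(\epsilon).
\]
A constant term could only come from $k=-\alpha_i$, and then $\varphi_{i,k}=0$.
\end{proof}

\subsection{The key lemma.}
We can now compute the Weil-Petersson norm by convergent integrals.

\begin{lemma}\label{lm:key}
Suppose that $\kappa>0$, or that $\kappa=0$ and $\tau=0$. Then $v$ is harmonic, and
\[
h_{\WP}(v,v)=\int_X(|\mu|^2-|\delta|^2)\,\nu-\frac1\kappa\|\tau\|^2,
\]
where the last term is omitted if $\kappa=0$.
\end{lemma}

\begin{proof}
\textsc{Step 1.} We find a tame form $b\,d\zb$ with
\begin{equation}\label{eq:b}
b_z=e^\gamma\delta,\qquad\kappa b=t .
\end{equation}
If $\kappa>0$, take $b=t/\kappa$ and use \eqref{eq:curve}. If $\kappa=0$ and $\tau=0$, then $\delta=\sum_{k\ge0}c_kz^k$ is holomorphic near $p_i$, and
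\[
b_i=|z|^{-2\alpha_i}\sum_{k\ge0}\frac{c_kz^{k+1}}{k+a}
\]
solves \eqref{eq:b} there. It satisfies \eqref{eq:tame} with $f=0$. Cut off the $b_i$ and add them to get a form $\tilde b\,d\zb$. Then $(e^\gamma\delta-\tilde b_z)\,dz\wedge d\zb$ is smooth on $X$ and vanishes near $P$. Its integral is zero, by Lemma~\ref{lm:identity} and because the boundary terms of $\tilde b\,d\zb$ are $O(\epsilon^{2a})$. So it is $\partial$ of a smooth $(0,1)$-form on $X$, which is antiholomorphic near $P$. Adding this form to $\tilde b\,d\zb$ gives $b\,d\zb$.

\textsc{Step 2.} Put $Y=e^{-\gamma}b$ and define a quadratic differential $\psi$ by
\[
\bar\psi=e^\gamma(\mu-Y_{\zb})=e^\gamma\mu-b_{\zb}+\gamma_{\zb}\,b .
\]
By \eqref{eq:curve} and \eqref{eq:b},
\[
\partial_z\bar\psi=e^\gamma(\delta_{\zb}-t)-(e^\gamma\delta)_{\zb}+\kappa e^\gamma b+\gamma_{\zb}e^\gamma\delta=0 .
\]
So $\psi$ is holomorphic on $X^\circ$. Near $p_i$ we have $\gamma_z=-\alpha_i/z+O(|z|^{2a-1})$, and \eqref{eq:tame} gives
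\[
\psi=-\Big(f'+\frac{\alpha_if}z\Big)+O(|z|^{-2\alpha_i})
=-\sum_{k\ge0}(k+\alpha_i)f_{i,k}z^{k-1}+O(|z|^{-2\alpha_i}).
\]
The remainder is holomorphic on the punctured disc. Since $-2\alpha_i>-2$, it has at most a simple pole. If $\alpha_i$ is an integer, then $-2\alpha_i>-\alpha_i-1$, so neither the series nor the remainder contains $z^{-\alpha_i-1}$. Hence $\psi\in Q_0$. Since $\mu=\bar\psi e^{-\gamma}+Y_{\zb}$, Lemma~\ref{lm:stokes} shows that $v$ is dual to $\psi$.

\textsc{Step 3.} As $\mu$ has compact support, integration by parts and \eqref{eq:curve} give
\[
h_{\WP}(v,v)=\int_X\psi\mu\,\dzs=\int_Xe^\gamma\mu\,(\bar\mu-\partial_z\bar Y)\,\dzs
=\int_X|\mu|^2\nu+\int_X(\delta_{\zb}-t)\,\bar b\,\dzs .
\]
The boundary integrals of $\delta\bar b\,dz$ are $O(\epsilon+\epsilon^{2a})$, so $\int\delta_{\zb}\bar b\,\dzs=-\int|\delta|^2\nu$ by \eqref{eq:b}. Finally $\int t\bar b\,\dzs$ equals $\|\tau\|^2/\kappa$ if $\kappa>0$, and is zero if $\tau=0$.
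\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}\label{sub:main}
Let $\kappa=0$.

\textsc{Step 1.} \emph{Harmonic vectors.} For a holomorphic $1$-form $\xi=f\,dz$ on $X$, the quadratic differential
\[
\nabla\xi=(f'-\gamma_zf)\,dz^2=e^\gamma(e^{-\gamma}f)_z\,dz^2
\]
is holomorphic on $X^\circ$. Near $p_i$ it equals $(f'+\alpha_if/z)\,dz^2$, so it lies in $Q_0$. The form $\bar\xi$ is tame, and $\overline{\nabla\xi}\,e^{-\gamma}=(e^{-\gamma}\bar f)_{\zb}$. By Lemma~\ref{lm:stokes}, $\nabla\xi$ lies in the radical of $h^*$. Moreover, by \eqref{eq:curve} and the boundedness of $\delta$,
\begin{equation}\label{eq:conormal}
\langle\nabla\xi,v\rangle=-\int_Xf(\delta_{\zb}-t)\,\dzs=\int_Xft\,\dzs .
\end{equation}
If $v$ is harmonic, it annihilates $\nabla H^0(X,K_X)$. If $v$ annihilates this space, then \eqref{eq:conormal} with $\xi=\bar\tau$ gives $\tau=0$. If $\tau=0$, then $v$ is harmonic by Lemma~\ref{lm:key}. So the three conditions are equivalent, and the radical is exactly $\nabla H^0(X,K_X)$.

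\textsc{Step 2.} \emph{Leaves.} The Chern connection of the metric $e^\gamma$ on the relative tangent bundle restricts to $\nabla$ on each fibre, and its curvature is $-\partial\db\gamma$. So for a loop $c$, the derivative of $\log\chi(c)$ along $v+\bar v$ is, up to sign,
\[
\int_c\iota_{W+\bar W}\partial\db\gamma=\int_c(\tau-\bar\tau).
\]
The form $\tau-\bar\tau$ is harmonic on $X$, so all its periods vanish only if $\tau=0$. Thus $\ker d\chi$ is the space of harmonic vectors.

A nonzero $\xi$ with $\nabla\xi=0$ exists if and only if $\chi(X)=1$, and is then unique up to a scalar. If $\chi(X)\ne1$, Step 1 shows that $\ker d\chi$ has complex codimension $g$. Then $\chi$ is a submersion along $\cL$, and $\cL$ is a submanifold with the complex tangent spaces $\ker d\chi$, hence a complex submanifold. If $\chi(X)=1$, then $\ker d\chi$ contains $T_X\cL$ and has dimension $N-(g-1)=2g-2+n=\dim\cL$. In both cases $T_X\cL=\ker d\chi$, which proves (1).

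\textsc{Step 3.} \emph{The two forms.} We have $\gamma_{z\zb}=0$, and $\tau=0$ for every vector tangent to $\cL$. So Lemma~\ref{lm:descent} applies over $\cL$. If $v\in T_X\cL$, then $W$ is tangent to $\pi^{-1}(\cL)$ at the points of $X$, and $\Theta(W,W)=h_{\Ve}(v,v)$ there. Lemmas~\ref{lm:key} and~\ref{lm:identity} give
\begin{equation}\label{eq:final}
h_{\WP}(v,v)=\int_X(|\mu|^2-|\delta|^2)\,\nu=\int_X\Theta(W,W)\,\nu=h_{\Ve}(v,v).
\end{equation}
Polarization proves (2).\qed

\subsection{Proof of Theorem~\ref{thm:goldman}.}\label{sub:goldman-proof}
We first compute Goldman's form. By Lemma~\ref{lm:identity}, the formula below expresses it as a multiple of the fibre integral of $(\partial\db\gamma)^2$. Curvature formulas of this type go back to Wolpert \cite{Wo}, see also \cite{ST}. We need one that holds for all angles and at $\kappa=0$.

\begin{lemma}\label{lm:goldman}
For every $\alpha\in\Lambda$, the form $\omega_{\Go}$ has type $(1,1)$, and its Hermitian form is
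\[
h_{\Go}(v,v)=\kappa\int_X(|\mu|^2-|\delta|^2)\,\nu-\|\tau\|^2 .
\]
\end{lemma}

\begin{proof}
Extend \eqref{eq:connection} to a connection $\mathbb A$ on the family over the disc, by taking $E=e^{\gamma/2}(dz-W^1ds)$ and computing $\theta$ on the total space. Its curvature $F$ has the entries
\[
F_{11}=-\tfrac12\partial\db\gamma+\tfrac\kappa2E\wedge\bar E,\quad
F_{12}=\partial\gamma\wedge E-e^{\gamma/2}dW^1\wedge ds,\quad
F_{21}=\tfrac\kappa2\overline{F_{12}} .
\]
The derivatives of the holonomy along $v$ and $\bar v$ are represented, up to a common sign, by $c_v=\iota_WF|_X$ and $c_{\bar v}=\iota_{\bar W}F|_X$. Since $E$ annihilates $W$ and $\bar W$,
\[
c_v=\begin{pmatrix}-\tau/2&\delta E+\mu\bar E\\0&\tau/2\end{pmatrix},\qquad
c_{\bar v}=\begin{pmatrix}\bar\tau/2&0\\ \frac\kappa2(\bar\delta\bar E+\bar\mu E)&-\bar\tau/2\end{pmatrix}.
\]
Hence $\tr(c_v\wedge c_{v'})=0$ for any second vector $v'$, and likewise for the conjugate vectors, while
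\[
\tr(c_v\wedge c_{\bar v})=\pi i\,\big(\kappa(|\mu|^2-|\delta|^2)\,\nu-|t|^2\dzs\big).
\]

It remains to pass to compact supports. Near $p_i$, use the frame given by the normal coordinate $\zeta_s$, with $\zeta_0=z$. It differs from the frame given by $z$ by the smooth rotation $\zeta_s'/|\zeta_s'|$. In this frame the connection on the fibres is $A=\zeta_s^*A_0$, with $A_0$ flat and independent of $s$. The diagonal entries of $A_0$ are $O(|z|^{-1})$ and the others are $O(|z|^{a-1})$. Let $V=(\partial_s\zeta_s)\partial_z+(\partial_s\bar\zeta_s)\partial_{\zb}$ at $s=0$, so that $V=O(|z|)$. By Cartan's formula,
\[
c_v=\partial_sA-d_A(\mathbb A(W))=d_A\sigma,\qquad\sigma=A_0(V)-\mathbb A(W).
\]
The matrix $\mathbb A(W)$ is diagonal and bounded. So $\sigma$ has bounded diagonal entries, and its other entries are $O(|z|^a)$. The same holds for $c_{\bar v}$.

If $\varrho$ is a cut-off function equal to $1$ near $P$, then $c_v-d_A(\varrho\sigma)$ has compact support. Let $c'$ be $c_{v'}$ or $c_{\bar v'}$. Its diagonal entries are $O(1+|z|^{2a-1})$ and its other entries are $O(|z|^{a-1})$. Therefore $\oint_{|z|=\epsilon}\tr(\sigma c')=O(\epsilon+\epsilon^{2a})$, and the term $d_A(\varrho\sigma)$ contributes nothing to the pairing.
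\end{proof}

Part (1) of the theorem follows by comparing Lemmas~\ref{lm:key} and~\ref{lm:goldman}.

For (2), use the lifts tangent to $\{x\}\times B$ in the chart of \S\,\ref{sub:chart}. Near $P$ we have $\delta=\gamma_s$ and $\tau=\db\delta$, and $W^{2,q}\subset C^0\cap W^{1,2}$. By Proposition~\ref{prop:analytic}(1), the quantities $\nu$, $\delta$ and $\tau$ are analytic in $(s,\alpha)$ with values in $L^1$, $C^0$ and $L^2$ respectively. So $h_{\Go}$ is analytic.

For $h^*$, take local holomorphic sections $\varphi,\psi$ of the cotangent bundle in \eqref{eq:fp}. By Proposition~\ref{prop:analytic}, the curves $\partial X_R$ vary analytically, and near them the integrand is jointly analytic in the point and the parameters. So the integral over $X_R$ is analytic. The coefficients $\varphi_{i,k}$ and $\psi_{i,k}$ are analytic, and by Cauchy's estimates the series converges uniformly for nearby complex parameters when $R$ is small. Its only singularities are the factors $1/(k+\alpha_i)$, which are cancelled by $\sin(\pi\alpha_i)$. The last assertion of (2) follows because $\Lambda$ is convex and its interior meets $(0,1)^n$.

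For (3), at $\alpha^0$ we have $h_{\Go}(v,v)=-\|\tau\|^2$, whose kernel is $T_X\cL$ by \S\,\ref{sub:main}. Let $v\in T_X\cL$ and $\alpha=\alpha^0+\kappa\beta$. Since $\tau$ is analytic in $\kappa$ with values in $L^2$ and vanishes at $\kappa=0$, we have $\|\tau\|^2=O(\kappa^2)$. By Lemma~\ref{lm:goldman} and \eqref{eq:final},
\[
h_{\Go}(v,v)=\kappa\,h_{\Ve}(v,v)+O(\kappa^2).
\]
Together with (1), this proves (3).\qed

\subsection{Proofs of the corollaries.}
Suppose that $\kappa=0$ and that no $\alpha_i$ is an integer. Then $Q_0=Q$ and $\chi\ne1$ everywhere. So $h^*$ is an analytic Hermitian form on the cotangent bundle, with a radical of complex dimension $g$. It induces a nondegenerate form on $T^*\cL$, whose inverse is $h_{\WP}=h_{\Ve}$.

Thus the bivector $\operatorname{Im}h^*$ has the tangent bundle of the foliation as its image, and its leafwise inverse is a constant multiple of the closed form $\omega_{\Ve}$. Such a bivector is Poisson, which proves Corollary~\ref{cor:poisson}(1). In the situation of (2), a differential in $Q$ is square-integrable if and only if it is regular at $p_1$. By Riemann-Roch these differentials form a hyperplane of $Q$. The form $h^*$ is positive definite on this hyperplane, which is therefore complementary to the one-dimensional radical. This proves (2).

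For Corollary~\ref{cor:volume}, write $\omega_{\Go}^{\alpha^0+\kappa\beta}=\omega_0+\kappa\,\omega_1(\kappa)$ with $\omega_1$ analytic. By Theorem~\ref{thm:goldman}(3), $\omega_0^{g+1}=0$, the form $\omega_0^g$ is a transverse volume form of the foliation, and $\omega_1(0)$ restricts to the nondegenerate form $\omega_{\Ve}$ on the leaves. Hence
\[
\kappa^{-(N-g)}\,\omega_{\Go}^N\longrightarrow\binom Ng\,\omega_0^g\wedge\omega_1(0)^{N-g}
\]
locally uniformly, and the limit vanishes nowhere. Integrating over a small open subset of $\mathcal M_{g,n}$ gives the lower bound.\qed

\section{Log Calabi-Yau pairs}\label{sec:cy}

\subsection{}
We turn to case (b). Fix a fibre $(X,D)$, and put $X^\circ=X\setminus D$. Write its Ricci-flat metric as $\omega=ig_{j\bar l}\,dz^j\wedge d\zb^l$, and let $\Delta=g^{j\bar l}\partial_j\partial_{\bar l}$. Pointwise norms are taken in a unitary frame for $\omega$, and $L^2$ norms with respect to $\nu$.

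If $D=0$, the infimum in \eqref{eq:cy} is attained at the harmonic representative, so Theorem~\ref{thm:cy} gives Tian's formula. If $m=1$, the orthogonal complement of the exact Beltrami differentials in $L^2$ is $\{\bar\psi e^{-\gamma}:\psi\in Q\}$. The infimum is then $h_{\WP}(v,v)$, and we recover Theorem~\ref{thm:wang}.

\subsection{Two estimates.}
We use the following results on $\omega$.
\begin{itemize}
\item[A.] By \cite{GuP}, $\omega$ is locally quasi-isometric to $\sum_j|z^j|^{-2\alpha_j}\,i\,dz^j\wedge d\zb^j$. Here $\alpha_j$ is the coefficient of $\{z^j=0\}$ in $D$, which may be zero.
\item[B.] By \cite[Proposition~1.1 and \S\,2]{Da}, there are smooth K\"ahler metrics $\omega_k=\hat\omega+i\partial\db\phi_k$ on $X$, converging to $\omega$ in $C^\infty_{\mathrm{loc}}(X^\circ)$, and a constant $C$ such that
\[
|\phi_k|\le C,\quad\omega_k\ge C^{-1}\hat\omega,\quad\operatorname{Ric}\omega_k\ge-C\omega_k,\quad\operatorname{diam}(X,\omega_k)\le C .
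\]
\end{itemize}
By A, smooth forms and smooth logarithmic vector fields on $X$ are bounded with respect to $\omega$. In particular $\mu$ is bounded for every admissible lift.

\begin{lemma}\label{lm:estimates}
\begin{enumerate}
\item There are $\varrho_k\in C_c^\infty(X^\circ)$ with $0\le\varrho_k\le1$, $\varrho_k\to1$ pointwise, and $\|d\varrho_k\|_{L^2}\to0$.
\item On $X^\circ$ we have $\omega=\hat\omega+i\partial\db\phi$ with $|d\phi|$ bounded. If $u\in C_c^\infty(X^\circ)$ and $\int u\,\nu=0$, then $u=\Delta f$ for some $f\in C^\infty(X^\circ)$ with $|df|$ bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\varrho_k=\prod_i\varrho(-k^{-1}\log|\sigma_i|^2)$, where $\varrho$ is a cut-off function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By A, we have $\|d\varrho_k\|^2\le Ck^{-2}\int_{e^{-k}}^1dr/r=C/k$.

(2) For the metrics $\omega_k$ there is a uniform estimate $\|df\|_\infty\le C\|\Delta_kf\|_\infty$, which we recall. The bounds on the Ricci curvature and the diameter control the Sobolev and Poincar\'e constants. So Moser iteration gives $\|f\|_\infty\le C\|\Delta_kf\|_\infty$ when $f$ has mean zero. The Ricci bound also gives $\|d\,e^{r\Delta_k}u\|_\infty\le Cr^{-1/2}\|u\|_\infty$ for $0<r\le1$ \cite[Theorem~4.7.2]{BGL}. The estimate now follows from $f=e^{\Delta_k}f-\int_0^1e^{r\Delta_k}\Delta_kf\,dr$.

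Apply it to $\phi_k$, whose Laplacian $m-\tr_{\omega_k}\hat\omega$ is uniformly bounded. Apply it also to the mean zero solution of $\Delta_kf_k=u-c_k$, where $c_k\to0$ is the mean of $u$ for $\omega_k$. By interior estimates, subsequences converge in $C^\infty_{\mathrm{loc}}(X^\circ)$ to the required $\phi$ and $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cy}.}
Let $W$ be an admissible lift of $v$, and put $\sk\mu=g_{j\bar l}\,\mu^j_{\bar k}\,d\zb^k\wedge d\zb^l$. In a unitary frame,
\[
|\sk\mu|^2=\sum_{j<k}|\mu^j_{\bar k}-\mu^k_{\bar j}|^2=|\mu|^2-\tr(\mu\bar\mu).
\]
So Lemma~\ref{lm:identity} reads
\begin{equation}\label{eq:pyth}
\|\mu\|^2=\int_X\Theta(W,W)\,\nu+\|\sk\mu\|^2+\|\delta\|^2 .
\end{equation}
Every smooth logarithmic field $Y$ on $X$ extends to a vertical one on the family, and $W+Y$ is again admissible. Hence every smooth representative of the Kodaira-Spencer class comes from an admissible lift.

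For a $(0,1)$-form $b$ on $X^\circ$, define the field $b^\sharp$ by $g_{j\bar l}(b^\sharp)^j=b_{\bar l}$. Since $\omega$ is K\"ahler and $\nu$ is proportional to $\omega^m$,
\[
\sk(\db b^\sharp)=\db b,\qquad\dv b^\sharp=g^{j\bar l}\partial_jb_{\bar l}.
\]
If $b$ has compact support, replacing $W$ by $W+b^\sharp$ adds $(\db b,\dv b^\sharp)$ to the pair $(\sk\mu,\delta)$. Let $\mathcal R$ be the $L^2$ closure of the space of these increments. If $b$ is only smooth and bounded, with $\db b$ and $\dv b^\sharp$ in $L^2$, then Lemma~\ref{lm:estimates}(1) gives
\begin{equation}\label{eq:cutoff}
\big(\db(\varrho_kb),\ \dv(\varrho_kb^\sharp)\big)\longrightarrow(\db b,\ \dv b^\sharp)\quad\text{in }L^2 .
\end{equation}

\textsc{Step 1.} \emph{We have $\tau=0$.} The form $\Theta$ vanishes on pairs of vertical vectors, so $\tau=\gamma_{s\bar k}\,d\zb^k$. This form is smooth on $X$, is $\db$-closed, and has antiholomorphic coefficients. Thus it is bounded and $(\db\tau,\dv\tau^\sharp)=0$. Apply \eqref{eq:pyth} to $W+c\,\varrho_k\tau^\sharp$ with $c\in\bR$, and let $k\to\infty$. By \eqref{eq:cutoff},
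\[
0\le\int_X\Theta(W,W)\,\nu+2c\|\tau\|^2+\|\sk\mu\|^2+\|\delta\|^2 .
\]
Since $c$ is arbitrary, $\tau=0$. This holds for every $v$, so Lemma~\ref{lm:descent} provides $\eta$ and shows that $\Theta(W,W)=h_{\Ve}(v,v)$ for every lift. By \eqref{eq:pyth}, it remains to prove that $(\sk\mu,\delta)\in\mathcal R$.

\textsc{Step 2.} \emph{We have $(0,u)\in\mathcal R$ for every $u\in L^2$ of mean zero.} By density we may assume $u\in C_c^\infty(X^\circ)$. Take $f$ from Lemma~\ref{lm:estimates}(2), and apply \eqref{eq:cutoff} to $b=\db f$.

\textsc{Step 3.} Let $\hat g$ denote the coefficients of $\hat\omega$ on the total space, and put
\[
b=\big(\hat g_{s\bar l}+W^j\hat g_{j\bar l}-\mu^j_{\bar l}\,\partial_j\phi\big)\,d\zb^l .
\]
This form is bounded by Lemma~\ref{lm:estimates}(2). Since $d\hat\omega=0$ and $\db\mu=0$,
\[
\db b=(\hat g_{j\bar l}+\partial_j\partial_{\bar l}\phi)\,\mu^j_{\bar k}\,d\zb^k\wedge d\zb^l=\sk\mu .
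\]
By Lemma~\ref{lm:estimates}(1), $\db(\varrho_kb)\to\sk\mu$ in $L^2$. For each $k$, the function $\delta-\dv(\varrho_kb^\sharp)$ is in $L^2$ and has mean zero, by Lemma~\ref{lm:identity}. Step 2 then gives $(\db(\varrho_kb),\delta)\in\mathcal R$. Letting $k\to\infty$, we obtain $(\sk\mu,\delta)\in\mathcal R$. So the last two terms of \eqref{eq:pyth} can be made arbitrarily small, and $\inf\|\mu\|^2=h_{\Ve}(v,v)$.\qed

\end{document}
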